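\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}

\title{On covering spaces and moduli spaces of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wiemeler studied homotopy groups of moduli spaces of positive scalar
  curvature metrics by stratifying the space of metrics. We replace the
  stratification by one elementary lemma on covering spaces, and prove two of
  his three theorems in full.

  The remaining theorem, on loops of metrics on spin manifolds of dimension
  \(4n-2\), is proved under a corrected hypothesis and not as printed. We show
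  that this hypothesis is necessary and sufficient for all loops of non-zero
  index to survive in the moduli space. It holds for spheres. It fails for
  \(S^3\times S^3\), which reveals a gap in the original proof.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let \(M\) be a closed connected oriented manifold. We write \(\cR(M)\) for the
space of Riemannian metrics on \(M\) with the \(C^\infty\)-topology, and
\(\cR^+(M)\) for the open subset of metrics of positive scalar curvature.
Diffeomorphisms act on these spaces by push-forward. Let \(\Diff_0(M)\) consist
of the diffeomorphisms which preserve the orientation, and \(\Diff_{ob}(M)\) of
those which fix a chosen point and all tangent vectors at that point. The
corresponding moduli spaces are
\[
  \cM_0^+(M)=\cR^+(M)/\Diff_0(M),\qquad \cM_{ob}^+(M)=\cR^+(M)/\Diff_{ob}(M).
\]
Background can be found in \cite{TW}.

For spin manifolds the Dirac operator gives a homomorphism
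\(A\colon\pi_k(\cR^+(M),g_0)\to\Q\), which we call the \emph{index} (see
Section~\ref{sec:index}). Its non-triviality is due to Hanke, Schick and
Steimle \cite{HSS} in a range of degrees, and to Botvinnik, Ebert and
Randal-Williams \cite{BERW} in general. Taking \cite{BERW} as given, Wiemeler
\cite{Wie} investigated which classes survive in the moduli spaces. We start
from the same input. His first theorem is the following, except that we also
allow \(k=2n\).

\begin{theorem}
\label{thm:higher}
  Let \(M\) be spin of dimension \(n\geq 6\), let \(g_0\in\cR^+(M)\), and let
  \(k\geq 2n\) with \(k+n+1\equiv 0 \pmod 4\). Then the map
  \[
    \pi_k(\cR^+(M),g_0)\otimes\Q\to\pi_k(\cM_{ob}^+(M),[g_0])\otimes\Q
  \]
  is non-zero. The same holds for \(\cM_0^+(M)\) if every
  orientation-preserving action of a finite group on \(M\) is trivial.
\end{theorem}

Here the groups act freely. Most of \cite{Wie} deals with the fundamental group
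of \(\cM_0^+(M)\), where isometries have to be taken into account. For this
case we prove:

\begin{theorem}
\label{thm:loops}
  Let \(M\) be spin of dimension \(4n-2\geq 6\), and let \(X\) be the path
  component of \(g_0\) in \(\cR^+(M)\). Let \(H\) be the group generated by the
  identity component of \(\Diff(M)\) and the orientation-preserving isometries
  of all metrics in \(X\). The following are equivalent.
  \begin{itemize}
  \item[(a)] \(\hat A(E)=0\) for every \(M\)-bundle \(E\) with structure group
    \(H\) over a closed oriented surface.
  \item[(b)] Every \(c\in\pi_1(X,g_0)\) with \(A(c)\neq0\) has infinite order
    in \(\pi_1(\cM_0^+(M),[g_0])\).
  \end{itemize}
  When they hold, the image of
  \(\pi_1(\cR^+(M),g_0)\to\pi_1(\cM_0^+(M),[g_0])\) contains an element of
  infinite order.
\end{theorem}

Condition (a) holds for rational homology spheres, and for connected sums of
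products \(S^{4i+1}\times S^{4j+1}\) with \(i\neq j\)
(Lemma~\ref{lem:examples}).

Theorem 1.2 of \cite{Wie} asserts the last conclusion under a weaker
hypothesis: \(M\) is a \emph{\(\hat A\)-multiplicative fiber in degree \(1\)},
that is, \(\hat A(E)=0\) for all \(M\)-bundles over \(S^2\). \emph{We do not
prove that statement, and its proof in \cite{Wie} has a gap.} The manifold
\(S^3\times S^3\) satisfies the weaker hypothesis, but it carries a loop of
metrics of non-zero index which is null-homotopic in the moduli space
(Proposition~\ref{prop:example}). For this manifold the printed statement would
force the kernel of \(A\) to contain an element of infinite order. As far as we
know, it is open whether such an element exists.

Wiemeler's last theorem needs no change.

\begin{theorem}
\label{thm:products}
  Let \(0<m_1<m_2\) with \(n=m_1+m_2\) odd. Let \(N\) be a closed connected
  orientable manifold and \(g\in\cR^+(N)\). Suppose that \(H^k(N;\Z)=0\) for
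  \(k=m_2-m_1,m_1,m_2,n\), and that every automorphism of \(H^*(N;\Z)\) is the
  identity in the top degree. Put \(S=S^{m_1}\times S^{m_2}\times S^n\),
  \(M=S\times N\) and \(g_0=h+\epsilon^2g\), where \(h\in\cR(S)\) and
  \(\epsilon>0\) is small enough. Then \(\pi_1(\cM_0^+(M),[g_0])\) has an
  element of infinite order.
\end{theorem}

In \cite{Wie} the isometries are handled with Ebin slices, transversality in
Fr\'echet spaces, path lifting, and a double induction over the strata of
\(\cR(M)\). Our proofs of Theorems~\ref{thm:loops} and~\ref{thm:products} use
none of these. They rest on the fact that an equivariant covering descends to
the moduli space if the isometry groups act trivially on its fibers. For a
covering with group \(\Q\) this is automatic, since isometry groups are compact.

The principle that passing to an orbit space only kills stabilizers is due to
Armstrong \cite{Arm}. Noohi \cite{Noo} extended it to topological stacks with
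slices. The case needed here has a direct proof without slices. The use of the
gluing formula in Section~\ref{sec:index} comes from \cite{HSS}, as does the
idea of allowing bases other than spheres in order to obtain results in
homology. Our proof of Theorem~\ref{thm:higher} is only a shortened form of the
argument in \cite{HSS} and \cite{Wie}.

Section~\ref{sec:index} contains the index theory and the proof of
Theorem~\ref{thm:higher}. The covering lemma is proved in
Section~\ref{sec:proper} and applied in Section~\ref{sec:proofs}.
Section~\ref{sec:example} treats \(S^3\times S^3\) and is not needed for the
three theorems.

\section{The index and the $\hat A$-genus of fiber bundles}
\label{sec:index}

In this section \(M\) is spin, \(k\geq1\), and \(k+\dim M+1\) is divisible by
four. Continuous families of metrics and of diffeomorphisms are tacitly
replaced by smooth approximations.

Consider a compact Riemannian spin manifold whose metric is a product near the
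boundary and has positive scalar curvature there. We use two standard
properties of its Atiyah--Patodi--Singer index \cite[Section~2]{HSS}. The index
vanishes if the scalar curvature is positive everywhere. If two such manifolds
are glued to a closed spin manifold, their indices add up to its
\(\hat A\)-genus.

A family \(c\colon S^k\to\cR^+(M)\) defines, after shrinking the fibers, a
metric of positive scalar curvature on \(S^k\times M\). Given a spin structure
\(\sigma\) on \(M\), let \(A^\sigma(c)\in\Z\) be the index of
\(D^{k+1}\times M\) with this boundary metric. It depends only on the free
homotopy class of \(c\) and is additive on \(\pi_k\) \cite[Section~2]{HSS}. Up
to a non-zero constant it is Hitchin's index difference \cite{Ebert}. We define
\(A(c)\) as the mean of the \(A^\sigma(c)\) over the finitely many spin
structures on \(M\).

\begin{theorem}[{\cite[Theorem A]{BERW}}]
\label{thm:berw}
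  Let \(W\) be a compact spin manifold of dimension \(d\geq6\), with a metric
  \(g_0\) of positive scalar curvature which is a product on a collar of
  \(\partial W\). If \(k+d+1\equiv0\pmod4\), then the index difference is
  non-zero on the \(k\)-th homotopy group, based at \(g_0\), of the space of
  positive scalar curvature metrics which agree with \(g_0\) on the collar.
\end{theorem}

It follows that
\begin{equation}
\label{eq:nonzero}
  A\colon\pi_k(\cR^+(M),g_0)\to\Q\quad\text{is non-zero if }\dim M\geq6.
\end{equation}
If the spin structure is unique, take \(W=M\). In general, deform \(g_0\) in
\(\cR^+(M)\) until it is a torpedo metric on a disc \(W\subset M\) \cite{EF},
and extend families of metrics on \(W\) by \(g_0\). By the additivity theorem of
\cite[Section~3]{BERW} this extension preserves the index difference, so all
\(A^\sigma\) take the same non-zero value on a suitable family.

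\begin{lemma}
\label{lem:index}
  Let \(B=S^{k+1}\), or let \(k=1\) and let \(B\) be a closed connected
  oriented surface. Let \(E\to B\) be an oriented \(M\)-bundle, trivialized
  over a disc \(D\subset B\). Suppose that the fibers over
  \(B_0=\overline{B\setminus D}\) carry a family of metrics of positive scalar
  curvature, with restriction \(c\colon\partial D\to\cR^+(M)\). Then
  \(A(c)=\hat A(E)\).
\end{lemma}
\begin{proof}
  Shrinking the fibers gives a metric of positive scalar curvature on
  \(E|_{B_0}\), which we may take to be a product near the boundary. So
  \(A^\sigma(c)=\hat A(E)\) whenever \(\sigma\) extends to \(E\). For
  \(k\geq2\) every \(\sigma\) extends, because \(H^2(E,M;\Z/2)=0\).

  For \(k=1\) we pass to a cover on which \(E\) becomes spin. The spin
  structures on the fibers form a covering \(B_1\to B\), of degree \(r\) say.
  Let \(B'\to B_1\) be a double cover, branched at two points in each component
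  of \(B_1\), none of them over \(D\). The complement of these points in
  \(B_1\) is homotopy equivalent to a graph. Over it, the tautological spin
  structures on the fibers therefore come from a spin structure on the vertical
  tangent bundle. Over a small circle around a branch point, this structure
  differs from one which extends across the point by a class in
  \(H^1(S^1;\Z/2)\), and that class dies in \(B'\).

  Thus the pullback \(E'\to B'\) of \(E\) is spin, and each \(\sigma\) occurs
  over exactly two of the \(2r\) discs above \(D\). Since \(B\) and \(B'\) are
  stably parallelizable, we get
  \(2r\hat A(E)=\hat A(E')=2\sum_\sigma A^\sigma(c)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
  Let \(G\) be \(\Diff_{ob}(M)\) in the first case and \(\Diff_0(M)\) in the
  second. An isometry is determined by its derivative at one point, and a
  non-trivial compact Lie group has a non-trivial finite subgroup. So in both
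  cases \(G\) acts freely, and \(\cR^+(M)\to\cR^+(M)/G\) is a principal bundle
  by \cite{Ebin} (see also \cite[Section~1]{BHSW}).

  A class \(c\) in the kernel of the induced map on \(\pi_k\) is therefore
  represented by \(t\mapsto\phi(t)g_0\) for some \(\phi\colon S^k\to G\). Let
  \(E\to S^{k+1}\) be the bundle with clutching function \(\phi\).
  Lemma~\ref{lem:index}, applied to the constant family \(g_0\) over one
  hemisphere, gives \(A(c)=\hat A(E)\).

  The space \(E\) arises from \(M\) by attaching cells of dimension at least
  \(k+1>2n\). Hence \(H^{\leq n}(E;\Q)=H^{\leq2n}(E;\Q)\), and so this subspace
  is a subring. It contains all Pontrjagin classes of \(E\), because \(TE\) is
  stably isomorphic to the vertical tangent bundle, which has rank \(n\). Thus
  \(\hat A(E)=0\). We conclude that every class of non-zero index has infinite
  order in the quotient. Such classes exist by \eqref{eq:nonzero}.
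\end{proof}

\section{Properness and coverings}
\label{sec:proper}

From now on we need only one property of the action of \(\Diff(M)\). It is a
special case of the properness theorem of Ebin and Palais (cf.\ \cite{Ebin}).
We include the usual proof.

\begin{lemma}
\label{lem:proper}
  Let \(g_i\to g\) and \(f_ig_i\to g\) in \(\cR(M)\), where
  \(f_i\in\Diff(M)\). Then a subsequence of \((f_i)\) converges in \(\Diff(M)\)
  to an isometry of \(g\). In particular, isometry groups are compact.
\end{lemma}
\begin{proof}
  Cover \(M\) by finitely many \(g\)-balls with centers \(x_j\) and with radius
  less than the injectivity radius of \(g\). On the \(j\)-th ball we have, for
  large \(i\),
  \[
    f_i=\exp^{f_ig_i}\circ\, D_{x_j}f_i\circ(\exp^{g_i}_{x_j})^{-1}.
  \]
  The derivatives \(D_{x_j}f_i\) are bounded. So for a subsequence they
  converge, together with the points \(f_i(x_j)\), for all \(j\). The
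  exponential maps and their local inverses converge smoothly to those of
  \(g\). Hence the \(f_i\) converge smoothly to a map \(f\) with \(f^*g=g\).
  The same argument applied to \(f_i^{-1}\) provides an inverse of \(f\).
\end{proof}

\begin{lemma}
\label{lem:covering}
  Let \(G\subset\Diff(M)\) be a closed subgroup, \(X\subset\cR(M)\) a
  \(G\)-invariant subset, and \(Q\) a discrete group. Let \(p\colon Y\to X\) be
  a \(G\)-equivariant principal \(Q\)-bundle. Assume that for every \(g\in X\)
  the stabilizer \(G_g\) acts trivially on \(p^{-1}(g)\); this always holds if
  \(Q\) is torsion-free. Then \(Y/G\to X/G\) is a principal \(Q\)-bundle, and
  its pullback to \(X\) is \(Y\).
\end{lemma}
\begin{proof}
  The compact group \(G_g\) acts on \(p^{-1}(g)\) through a continuous
  homomorphism to \(Q\). Its image is finite, hence trivial if \(Q\) is
  torsion-free.

  Since \(Y\to Y/G\) is open and \((Y/G)/Q=X/G\), it suffices to find for each
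  \(y\in Y\) a neighborhood \(U\) with \(GU\cap Uq=\emptyset\) for all
  \(q\neq1\). If there is none, we find \(y_i\to y\), \(y_i'\to y\),
  \(f_i\in G\) and \(q_i\neq1\) with \(f_iy_i=y_i'q_i\). By
  Lemma~\ref{lem:proper} we may assume that \(f_i\to f\in G_{p(y)}\). Then
  \(y_i'q_i\to fy=y\). As \(p\) is injective near \(y\), it follows that
  \(y_i'q_i=y_i'\) for large \(i\), a contradiction.
\end{proof}

\section{The proofs of Theorems~\ref{thm:loops} and~\ref{thm:products}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
  The last assertion follows from (b) and \eqref{eq:nonzero}. Let
  \(G\subset\Diff_0(M)\) be the subgroup which preserves \(X\). Then \(X/G\) is
  the path component of \([g_0]\) in \(\cM_0^+(M)\). Both \(G\) and \(H\) are
  open, hence closed, in \(\Diff(M)\), and \(H\) is normal in \(G\).

  \smallskip
  (a)\(\Rightarrow\)(b).
  Let \(X_{hH}=EH\times_HX\) be the Borel construction. A loop \(c\) in \(X\)
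  which is null-homologous in \(X_{hH}\) bounds a map \(B_0\to X_{hH}\) from a
  compact connected oriented surface. Such a map gives an \(M\)-bundle over
  \(B_0\) with structure group \(H\), trivialized over \(\partial B_0\), with
  fiberwise metrics of positive scalar curvature extending \(c\). After gluing
  in \(D^2\times M\), Lemma~\ref{lem:index} and (a) show that \(A(c)=0\). Since
  \(\Q\) is divisible, \(A\) therefore extends to a homomorphism
  \(H_1(X_{hH})\to\Q\).

  Take the principal \(\Q\)-bundle over \(X_{hH}\) with this monodromy, where
  \(\Q\) is discrete. As \(EH\) is contractible, its pullback to \(EH\times X\)
  has the form \(EH\times Y\), where \(Y\to X\) has monodromy \(A\). The
  \(Y\)-coordinate of \(f\cdot(e,y)\), for \(f\in H\), stays in one discrete
  fiber as \(e\) varies, and so is independent of \(e\). Thus \(Y\) is
  \(H\)-equivariant. By Lemma~\ref{lem:covering} it descends to \(X/H\). Hence
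  \(A\) factors through \(\pi_1(X/H)\).

  Now apply Lemma~\ref{lem:covering} to the group \(G\), to \(Q=G/H\), and to
  the bundle \(X\times G/H\) with the diagonal action. This is possible because
  \(H\) contains all stabilizers. We find that \(X/H\to X/G\) is a covering. So
  \(\pi_1(X/H)\to\pi_1(X/G)\) is injective, and (b) follows.

  \smallskip
  (b)\(\Rightarrow\)(a).
  Consider those \(f\in G\) for which some path in \(X\) from \(g_0\) to
  \(fg_0\) projects to a null-homotopic loop in \(X/G\). They form a subgroup.
  It contains the identity component, since paths in an orbit project to
  constant loops. It also contains each \(f\in G_g\), \(g\in X\): follow a path
  \(\delta\) from \(g_0\) to \(g\), and then follow \(f\delta\) backwards. So
  it contains \(H\).

  Let \(E\to B\) be a bundle as in (a), with \(B\) connected, and let \(B_0\)
  be the complement of an open disc. Then \(B_0\) deformation retracts onto a
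  wedge of circles. Over each circle \(E\) is the mapping torus of an element
  of \(H\). The paths just found define fiberwise metrics from \(X\) over the
  wedge, and homotopy lifting extends them over \(B_0\). The resulting map
  \(B_0\to X/G\) is trivial on \(\pi_1\). So the boundary loop \(c\) in \(X\)
  becomes null-homotopic in \(X/G\). By Lemma~\ref{lem:index} and (b) we have
  \(\hat A(E)=A(c)=0\).
\end{proof}

\begin{lemma}
\label{lem:examples}
  Condition (a) of Theorem~\ref{thm:loops} holds in each of the following
  cases.
  \begin{enumerate}
  \item \(M\) is a \(\hat A\)-multiplicative fiber in degree \(1\), and all
    orientation-preserving isometries of metrics in \(X\) are isotopic to the
    identity.
  \item Every \(q\) with \(0<q<4n-2\) and \(H^q(M;\Q)\neq0\) satisfies
    \(q\equiv1\pmod4\) and \(q\neq2n-1\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the first case \(H\) is path connected. So a bundle as in (a) over a
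  connected surface is pulled back from \(S^2\) along a map of degree one,
  which does not change the \(\hat A\)-genus.

  In the second case we argue as in \cite[Lemma~2.4]{Wie}. The Serre spectral
  sequence gives \(H^{4l}(E;\Q)=0\) for \(0<l<n\), and \(H^{2n}(E;\Q)=0\). By
  the first statement and the signature theorem, \(\hat A(E)\) is a multiple of
  the signature. By the second, the signature is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
  The homomorphism \(\chi\) and the diffeomorphism \(F\) below are those of
  \cite{Wie}. Let \(x_1,x_2,z\in H^*(M;\Z)\) be the classes of the three sphere
  factors, and put \(w=x_1x_2\). By the K\"unneth formula, \(H^{m_1}(M)\),
  \(H^{m_2}(M)\) and \(H^n(M)\) have the bases \(\{x_1\}\), \(\{x_2\}\) and
  \(\{w,z\}\). So every \(f\in\Diff_0(M)\) preserves the ideal
  \(I=(x_1,x_2,z)\), and
  \[
    f^*w=\delta w,\qquad f^*z=\delta'\bigl(z+\chi(f)w\bigr)
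  \]
  with \(\delta,\delta'\in\{\pm1\}\) and \(\chi(f)\in\Z\). The induced
  automorphism of \(H^*(M)/I=H^*(N)\) fixes the top class \(\theta\). Since
  \(wzI=0\), we get \(f^*(wz\theta)=\delta\delta'wz\theta\), and so
  \(\delta=\delta'\). Therefore \(\chi\colon\Diff_0(M)\to\Z\) is a locally
  constant homomorphism.

  Let \(\varphi\colon S^{m_1}\times S^{m_2}\to S^n\) be smooth of degree one,
  and let \(\rho\colon S^n\to SO(n+1)\) be a smooth clutching function of
  \(TS^{n+1}\). Define \(F_S\in\Diff_0(S)\) by
  \(F_S(u,v)=(u,\rho(\varphi(u))v)\), and put \(F=F_S\times\mathrm{id}_N\). The
  Euler characteristic of \(S^{n+1}\) is \(2\), so \(\chi(F)=\pm2\).

  For small \(\epsilon\) the path \((1-t)h+tF_Sh+\epsilon^2g\) from \(g_0\) to
  \(Fg_0\) lies in \(\cR^+(M)\). It projects to a loop in \(\cM_0^+(M)\). Apply
  Lemma~\ref{lem:covering} to \(\cR^+(M)\times\Z\), where \(\Diff_0(M)\) acts
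  on \(\Z\) by translation through \(\chi\). In the resulting principal
  \(\Z\)-bundle over \(\cM_0^+(M)\) our loop has monodromy \(\pm2\). So it has
  infinite order.
\end{proof}

\section{The manifold $S^3\times S^3$}
\label{sec:example}

Let \(M=S^3\times S^3\), and let \(g_0\) be the product of the unit round
metrics. An \(M\)-bundle over \(S^2\) has no rational cohomology in degree
four, so its \(\hat A\)-genus vanishes by the signature theorem. Thus \(M\)
satisfies the hypotheses of \cite[Theorem~1.2]{Wie}.

The bundle in the next proof is not new; see \cite[Proposition~1.5]{FR}, and
compare \cite{Kry} and \cite{Kra}. What we add is that its structure group can
be taken to be \(H\).

\begin{prop}
\label{prop:example}
  There is a class \(c\in\pi_1(\cR^+(S^3\times S^3),g_0)\) with \(A(c)\neq0\)
  whose image in \(\pi_1(\cM_0^+(S^3\times S^3),[g_0])\) is trivial.
\end{prop}
\begin{proof}
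  We show that condition (a) of Theorem~\ref{thm:loops} fails. Then some class
  of non-zero index has finite order in the moduli space, and a power of it is
  as required. Regard \(S^3\) as the group of unit quaternions, and define
  orientation-preserving diffeomorphisms by
  \[
    a(x,y)=(x,xyx^{-1}),\qquad b(x,y)=(yxy^{-1},y),\qquad
    \iota(x,y)=(x^{-1},y^{-1}).
  \]

  First we check that \(a^2,b^2\in H\). For the projection to the first factor,
  \(g_0\) and \(ag_0\) are connection metrics with round base and fibers,
  defined by two flat \(SO(4)\)-connections. Shrinking the fibers keeps their
  scalar curvature positive. Once the fibers are small enough, so does linear
  interpolation between the connections \cite[Chapter~9]{Besse}. Hence
  \(ag_0\in X\). Now \(\iota\) is an isometry of \(g_0\), and \(a\iota a^{-1}\)
  is an isometry of \(ag_0\). Since \(\iota a^{-1}\iota=a\), we get
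  \(a^2=(a\iota a^{-1})\iota\in H\). By symmetry \(b^2\in H\).

  Both \(a\) and \(b\) fix \(S^3\vee S^3\) pointwise, so they act trivially on
  homology. By a theorem of Kreck \cite[Proposition~3]{Kreck} (see also the
  introduction of \cite{Kra}), the group of isotopy classes acting trivially on
  \(H_*(M)\) is an extension of \(\Z^2\) by the finite group \(\Theta_7\). In
  such a group all conjugacy classes are finite. Hence \(a^2\) commutes up to
  isotopy with \(b^{2m}\) for some \(m\geq1\). So there is an \(M\)-bundle
  \(E\to S^1\times S^1\) with structure group \(H\) which restricts over the
  two circles to the mapping tori of \(a^2\) and \(b^{2m}\).

  The monodromy acts trivially on cohomology, so the signature of \(E\)
  vanishes \cite{CHS}. This means \(7p_2=p_1^2\), whence
  \[
    \hat A(E)=\tfrac1{5760}(7p_1^2-4p_2)[E]=\tfrac1{896}\,p_1^2[E].
  \]
  The Serre spectral sequence collapses for degree reasons. So \(H^*(E;\Q)\) is
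  an exterior algebra on classes \(s,t\) of degree one, dual to the two
  circles, and classes \(u,v\) of degree three, dual to \(S^3\times1\) and
  \(1\times S^3\). The basis \(su,sv,tu,tv\) of \(H^4(E;\Q)\) is dual to the
  four submanifolds \(S^1\times S^3\) which these two spheres sweep out in the
  two mapping tori.

  On the normal bundle of \(S^3\times1\) in \(M\), the map \(a^2\) acts by
  \(x\mapsto\Ad(x^2)\), a non-zero element of \(\pi_3(SO(3))\cong\Z\). So the
  normal bundle of the corresponding \(S^1\times S^3\) has \(p_1\neq0\). On the
  normal bundle of \(1\times S^3\) it acts trivially, since it preserves the
  first coordinate. For \(b^{2m}\) the roles of the two spheres are exchanged.
  Therefore \(p_1(E)=\alpha\,su+\beta\,tv\) with \(\alpha\beta\neq0\), and
  \(p_1^2=2\alpha\beta\,sutv\neq0\).
\end{proof}

The gap in \cite{Wie} lies in the proof of Corollary~5.4. There, loops of
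non-zero index are taken to have infinite order in the first \emph{homology} of
the moduli space of metrics without isometries. The hypothesis on bundles over
\(S^2\) gives this only for the fundamental group. In homology all surfaces
occur as bases, and by \cite[Corollary~5.3]{Wie} the class \(c\) above is
torsion there.

We do not claim that \cite[Theorem~1.2]{Wie} is false. But suppose that it
holds for \((S^3\times S^3,g_0)\), and let \(c'\) be a class whose image has
infinite order. Then \((c')^{A(c)}c^{-A(c')}\) has index zero, and its image
still has infinite order. So any proof of the printed statement must produce an
element of infinite order in \(\pi_1(\cR^+(S^3\times S^3),g_0)\) which the index
does not detect.

\end{document}
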